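\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb E}\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}\newcommand{\cR}{\mathcal R}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Cov}{\operatorname{Cov}}\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tV}{\tilde V}\newcommand{\tU}{\tilde U}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\title{Corners in Nilpotent Groups of Class Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
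\maketitle

\begin{abstract}
For a compact group $G$, a \emph{corner} in $G\times G$ is a triple $(x,y)$, $(gx,y)$, $(x,gy)$. When $G$ is abelian, a set of density $\alpha$ contains a proportion of all corners that is bounded below in terms of $\alpha$. Austin asked whether this holds for every compact group, and proved it for highly quasirandom ones.

We prove it for all compact nilpotent groups of class two, with a bound depending only on $\alpha$, and deduce it for groups that factor into boundedly many such subgroups. The main tool is a regularity lemma in which Bohr sets are replaced by subgroups that vary from point to point.
\end{abstract}

\section{Introduction}
In its counting form, the corners theorem of Ajtai and Szemer\'edi \cite{as} says that if $G$ is abelian and $A\subseteq G\times G$ has density $\alpha$, then $(x,y),(x+d,y),(x,y+d)\in A$ for a proportion $c(\alpha)>0$ of all $(x,y,d)$. Much more is now known about the differences $d$. Mandache \cite{man} found popular differences in $\mathbb F_p^n$, and Fox, Sah, Sawhney, Stoner, and Zhao \cite{fsssz} showed that the optimal count is $\alpha^{4-o(1)}$. Berger \cite{ber} extended Mandache's theorem to every compact abelian group, finding a Bohr set of differences, of measure bounded below, on which the average count is at least $\alpha^4-\epsilon$.

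Without commutativity, even the basic counting statement is in question. The pattern $(x,y),(gx,y),(gx,gy)$ of Bergelson, McCutcheon, and Zhang \cite{bmz} can still be counted by triangle removal \cite{sol}. That argument does not apply to the direct analogue $(x,y),(gx,y),(x,gy)$, often called a \emph{naive corner}. One such corner can be found using a large abelian subgroup, but this gives no positive proportion. Austin \cite{aus} counted naive corners in sufficiently quasirandom groups, and asked whether a bound $c(\alpha)$ holds in all compact groups. The finite case appears in Green's list \cite[Problem 18]{green}.

We answer the question for groups of class two.

\begin{theorem}\label{main}
For every $\alpha>0$ there is $c>0$ such that the following holds. If $G$ is a compact group whose commutator subgroup is central, and $A\subseteq G\times G$ has measure at least $\alpha$, then
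\[
\int_{G^3}1_A(x,y)\,1_A(gx,y)\,1_A(x,gy)\,dx\,dy\,dg\ge c.
\]
\end{theorem}

\begin{corollary}\label{products}
The same holds, with $c=c(\alpha,r)$, whenever Haar measure on $G$ is the convolution of the Haar measures of $r$ closed subgroups of class at most two. In particular it holds for finite solvable groups whose order has at most $r$ prime divisors and whose Sylow subgroups have class at most two.
\end{corollary}

Groups of class two escape both known methods. Their abelian subgroups can be tiny, while they have many nonlinear representations of bounded dimension. They are also plentiful: there are $p^{(2/27+o(1))m^3}$ of order $p^m$, and the same estimate holds for all groups of that order \cite{hig,sims}. We do not settle Austin's question for arbitrary groups.

Most of the difficulty lies in the pair $(gx,y),(x,gy)$. For a free module $V$ over $\Z$ or $\Z_q=\Z/q\Z$, let
\[
\Gamma(V)=V\times\textstyle\bigwedge^2V,\qquad (c,\omega)(c',\omega')=(c+c',\ \omega+\omega'+c\wedge c').
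\]
A vector is \emph{primitive} if it belongs to a basis.

\begin{theorem}\label{pairs}
For every $\alpha>0$ there are $n$ and $c>0$ such that for every $q\ge2$ and every $f:\Gamma(\Z_q^n)\to[0,1]$ of mean at least $\alpha$,
\[
\E_{\gamma,h}\ f(\gamma)\,f\big(\gamma\cdot(h,0)\big)\,1[h\text{ is primitive}]\ge c .
\]
\end{theorem}

For $q=2$, the group $\Gamma(V)$ is the additive group of symmetric matrices and $(h,0)$ is $hh^{T}$. That case is the graph-code problem for cliques raised by Gowers \cite{blog} and Alon \cite{alon}; see also \cite{rdt}. We need all moduli at once, and for $q>2$ the group is not abelian.

Averaging over $h$ has negative eigenvalues, and no subgroup of bounded index need remove them. We instead cover $\Gamma(V)$ evenly by cosets of many different subgroups $\Gamma(U)$, on which the offending part of $f$ drops in degree. That part is either structured or asymptotically Gaussian. Section \ref{sec:particles} handles the main structured case and Section \ref{sec:reg} proves the regularity lemma. Section \ref{sec:count} counts pairs, and Section \ref{sec:corners} recovers the third point of the corner.

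Several ideas are borrowed. Tiling structured sets by subspaces comes from the Polymath proof of the density Hales--Jewett theorem \cite{poly}. Our particles are analogues of the obstructions to global hypercontractivity \cite{kms,ekl}. Expanding moments over isotropic subspaces follows Gross, Nezami, and Walter \cite{gnw}, and the alternative between products and Gaussians is modelled on \cite{np,ds}. Lemma \ref{stab} adapts the inverse theorem for stabilizer states \cite{abd,bdh}. The decomposition in Section \ref{sec:proofreg} is of Hahn--Banach type \cite{hb}, and Section \ref{sec:corners} follows the strong regularity proof of the removal lemma \cite{tao}.

\subsection{Notation}
Compact groups are metrizable and carry Haar probability measure. We write $\e(t)=\exp(2\pi it)$, and characters take values in $\mathbb R/\Z$. Functions on groups have $L^2$ norms, and coefficient vectors have $\ell^2$ norms. In Sections \ref{sec:tiles}--\ref{sec:reg} the modulus $q$ is fixed, all modules are finite $\Z_q$-modules, $V$ is free of rank $n$, and ``bounded'' means bounded independently of $n$.

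Besides textbook facts we use two results. The first is the density Hales--Jewett theorem \cite{fk}: for every finite alphabet $\Sigma$ and $\beta>0$ there is $m$ such that each subset of $\Sigma^m$ of density $\beta$ contains a combinatorial line. The second combines the Balog--Szemer\'edi and Freiman--Ruzsa theorems \cite{bs,ruz}. The \emph{energy} of $\Phi$ is the number of solutions to $v_1+v_2=v_3+v_4$ in $\Phi$.

\begin{fact}\label{bsg}
If a subset $\Phi$ of a $\Z_q$-module has energy at least $\delta|\Phi|^3$, then some coset of a subgroup of size at most $C|\Phi|$ contains at least $|\Phi|/C$ elements of $\Phi$, where $C=C(q,\delta)$.
\end{fact}

\section{Tile preliminaries}\label{sec:tiles}
A \emph{tile} of rank $k$ is a coset $t=\gamma\Gamma(U)$, where $U\le V$ is free of rank $k$. A base point identifies $t$ with $\Gamma(U)$, so functions restrict to functions $f|_t$ on $\Gamma(U)$. A \emph{packing} is a measure $\nu$ on tiles such that
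\[
\int \E(F|_t)\,d\nu(t)\le \E F\qquad\text{for all }F\ge0.
\]
It is a \emph{$(k,\epsilon)$-packing} if its tiles have rank at least $k$ and its mass is at least $1-\epsilon$. Packing each tile of a packing gives a packing.

If $U'\le U$ has index at most $2^C$, then by Smith normal form it contains a free module $U''$ of rank at least $k-C$. Partitioning a tile into cosets of $\Gamma(U'')$ is called \emph{shrinking it into $U'$}.

A random $U$ of rank $k$ is spanned by $k$ independent uniform vectors, conditioned to span a free module of that rank. The conditioning has probability $1-o(1)$, and we ignore it in limits.

\begin{lemma}\label{iterate}
Consider a class of objects, each living on some $\Gamma(V)$, that can be restricted to tiles. Suppose each object has a potential $\mathcal E\ge0$, and some objects are called good. Fix $k,C,\epsilon$. Suppose there is $\delta>0$ such that, for all $K$ and $\eta>0$, every object $o$ with $\mathcal E(o)\le C/\epsilon$ and sufficiently large rank has either
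\begin{enumerate}
\item[(a)] a $(k,\epsilon)$-packing on whose tiles it is good, or
\item[(b)] a $(K,\eta)$-packing $\nu$ with $\int\mathcal E(o|_t)\,d\nu\le\mathcal E(o)-\delta$.
\end{enumerate}
Then every object with $\mathcal E\le C$ and sufficiently large rank has a $(k,4\epsilon)$-packing on whose tiles it is good, obtained by composing boundedly many of these packings.
\end{lemma}
\begin{proof}
Put $T=\lceil C/(\epsilon\delta)\rceil$ and $\eta=\epsilon/T$. Repeatedly pass to a random tile from (a) or (b), treating missing mass as failure. Stop after using (a), on failure, when the potential exceeds $C/\epsilon$, or after $T$ uses of (b). Choosing the values of $K$ by backward recursion keeps the rank large enough.

Set the potential to zero on failure. Along the uses of (b) it is a nonnegative supermartingale whose conditional mean drops by $\delta$ each time. So it exceeds $C/\epsilon$ with probability at most $\epsilon$, and (b) is used $T$ times with probability at most $\epsilon$. Failures in (a) and in (b) each have probability at most $\epsilon$.
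\end{proof}

\begin{lemma}\label{weights}
For all $k,\epsilon$ there is $\eta>0$ with the following property. Let $w\ge0$ be a function on tiles of rank $k$, possibly depending also on a basis of $U$. Suppose that, for independent random $\gamma,U,U'$,
\[
\E\, w(\gamma\Gamma(U))\ge1-\eta,\qquad \E\, w(\gamma\Gamma(U))\,w(\gamma\Gamma(U'))\le1+\eta .
\]
Then there is a $(k,\epsilon)$-packing by tiles of rank exactly $k$ on which $w>0$.
\end{lemma}
\begin{proof}
Weight the uniform measure on tiles by $w$. A random point of such a tile has density $\rho(\gamma)=\E_Uw(\gamma\Gamma(U))$, and $\|\rho-1\|^2\le3\eta$. The tiles meeting $B=\{\rho>1+\epsilon/3\}$ have weight at most $|\Gamma(U)|\,\E(\rho1_B)=O_{k,\epsilon}(\eta)$. Delete them and divide by $1+\epsilon/3$.
\end{proof}

It is convenient to use matrix coordinates. Let $\tV=V\oplus\Z_qu_0$, let $u_0^*$ be the last coordinate, and put $N=n+1$. Identify $\gamma=(c,\omega)$ with $M=\omega+u_0\wedge c\in\bigwedge^2\tV$, and write $\tilde c=u_0+c$. Then
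\begin{equation}\label{move}
\gamma\cdot(u,\omega')\ \text{ corresponds to }\ M+\omega'+\tilde c\wedge u .
\end{equation}
So $\gamma\Gamma(U)=M+\bigwedge^2\tU$, where $\tU=U\oplus\Z_q\tilde c$. On the tile, $\tilde c$ plays the role of $u_0$.

For a module $H$, a \emph{particle} is an element $v=(\xi,y)$ of
\[
\cP(H)=\Hom(\tV,H)\times(H\otimes\tV)\cong H^{2N}.
\]
Define $M\xi$ by linearity from $(a\wedge b)\xi=\xi(a)\otimes b-\xi(b)\otimes a$, and write
\[
y-M\xi=s_\gamma(v)\otimes\tilde c+\partial_\gamma(v),\qquad s_\gamma(v)\in H,\quad \partial_\gamma(v)\in H\otimes V.
\]
The particle is \emph{present} at $\gamma$ if $y=M\xi$. It is \emph{relevant} to $\gamma\Gamma(U)$ if $y-M\xi\in H\otimes\tU$, that is, if $\partial_\gamma(v)\in H\otimes U$. Relevance does not depend on the base point. With $v_s=(su_0^*,-s\otimes u_0)$, we have
\begin{equation}\label{shift}
\partial_\gamma(v)=z\iff v+v_s-(0,z)\text{ is present for some (necessarily unique) }s\in H.
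\end{equation}

\begin{lemma}\label{presence}
Let $\xi$ have image $T$. Then $v=(\xi,y)$ is never present unless $v\in\cP(T)$. In that case it is present with probability $|T|^{-N}\sum_\theta\e(\theta(\xi,y))$. Here $\theta$ ranges over symmetric bicharacters of $T$, and $\theta(\xi,y)=\sum_i\theta(\xi_i,y_i)$ in dual coordinates. In particular the probability is either $0$ or between $|T|^{-N}$ and $O(|T|^{-N})$.
\end{lemma}
\begin{proof}
Expand $1[y=M\xi]$ in characters $\zeta\in\Hom(\tV,\hat T)$. The average over $M$ vanishes unless $\zeta(b)(\xi(a))=\zeta(a)(\xi(b))$ for all $a,b$. This forces $\zeta$ to vanish on $\ker\xi$, so it says exactly that $\zeta=\theta(\xi(\cdot),\cdot)$ with $\theta$ symmetric.
\end{proof}

\section{Particles}\label{sec:particles}
Let $H\ne0$. A particle is \emph{nondegenerate} if $\xi|_V$ is onto $H$. It is \emph{active} on a tile if $\xi|_U$ is onto and it is present at some point of the tile. For $\Phi\subseteq\cP(H)$, let $I(\Phi)$ be the expected number of nondegenerate particles of $\Phi$ present at a random point. By Lemma \ref{presence}, $I(\Phi)=O(|\Phi|/|H|^N)$.

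\begin{proposition}\label{particles}
If $I(\Phi)\le C$ and $n$ is large in terms of $H,C,k,\epsilon$, there is a $(k,\epsilon)$-packing on whose tiles no particle of $\Phi$ is active. The same holds simultaneously for boundedly many sets $\Phi_i\subseteq\cP(H_i)$.
\end{proposition}

We treat subgroups first, then sets with no additive structure, and then combine the two.

\subsection{Subgroups}
\begin{lemma}\label{subgroup}
Let $S\le\cP(H)$ satisfy $|S|\ge|H|^N/C$ and $|S\cap\cP(F)|\le C|F|^N$ for all $F\le H$. If $n$ is large in terms of $H,C,k,\epsilon$, there is a $(k,\epsilon)$-packing on whose tiles every relevant $(\xi,y)\in S$ has $\xi|_U=0$.
\end{lemma}
\begin{proof}
Put $\kappa_\gamma(v)=\xi(\tilde c)+s_\gamma(v)$. If $\gamma'=\gamma\cdot(u,\omega)$, then (\ref{move}) gives
\begin{equation}\label{change}
\partial_{\gamma'}(v)=\partial_\gamma(v)-\omega\xi-(\kappa_\gamma(v)+\xi(u))\otimes u,\qquad \kappa_{\gamma'}(v)=\kappa_\gamma(v)+2\xi(u).
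\end{equation}

\emph{Step 1: injectivity.} By (\ref{shift}) and Lemma \ref{presence}, the kernel of $\partial_\gamma$ on $S$ has bounded expected size. Let $S_1$ be the kernel of a random homomorphism from $S$ to a large bounded power of $\Z_q$. For some choice, $\partial_\gamma$ is injective on $S_1$ for all but an $\epsilon/4$ fraction of points $\gamma$. Call these points \emph{regular}.

It suffices to prove the lemma for $S_1$ with a larger $k$. Indeed, the relevant particles of $S$ then have at most $[S:S_1]$ restrictions $\xi|_U$, a number independent of $k$, and we shrink into their common kernel. So assume $S=S_1$.

\emph{Step 2: neutral submodules.} For regular $\gamma$, the group $V_\gamma=\{u:H\otimes u\subseteq\partial_\gamma(S)\}$ has bounded index in $V$. For $u\in V_\gamma$ and $s\in H$, let $v_\gamma(s,u)=\partial_\gamma^{-1}(s\otimes u)$, with first component $\xi_{s,u}$. Define $\End H$-valued maps on $V_\gamma$ by
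\[
B_\gamma(u,u')s=\xi_{s,u}(u'),\qquad \ell_\gamma(u)s=\kappa_\gamma(v_\gamma(s,u)).
\]
Each pair $b=(b_1,b_2)$ of characters of $\End H$ gives a bicharacter
\[
b_\gamma(u,u')=b_1(B_\gamma(u,u'))+b_2(B_\gamma(u',u)),
\]
and $b^T=(b_2,b_1)$ gives its transpose. The \emph{size} of $b_\gamma$ is the index in $V_\gamma$ of its left kernel, which equals the index of its right kernel.

Put $K=|\End H|^{2k+1}$. For $j=0,1$, call a regular point \emph{$j$-separated} if no size lies in $(K^jL,\,L'/K^j)$. By the pigeonhole principle, we can choose a bounded $L$, with $L'$ as large as we wish in terms of $L$, so that all but an $\epsilon/2$ fraction of points are $0$-separated. In this proof $o(1)$ denotes a quantity made arbitrarily small in terms of $L$ by taking $L'$ and $n$ large.For a $1$-separated $\gamma$, the $b$ of size at most $KL$ form a group $\cR_\gamma$, closed under transposition. Let $Z_\gamma$ be the set of $u\in V_\gamma$ such that
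\[
\ell_\gamma(u)=0,\qquad b_\gamma(u,\cdot)=0\ \text{ if }b\in\cR_\gamma,\qquad b_\gamma(u,u)=0\ \text{ if }b+b^T\in\cR_\gamma .
\]
This is a subgroup whose index is bounded in terms of $L$. Call $U$ \emph{neutral} at $\gamma$ if $U\le Z_\gamma$ and $B_\gamma(U,U)=0$. Every particle of $S$ relevant to $\gamma\Gamma(U)$ then has $\xi|_U=0$ and $\kappa_\gamma=0$.

To find the probability of neutrality, expand the condition $B_\gamma(U,U)=0$ in the phases $\sum_{i\le j}b^{ij}_\gamma(u_i,u_j)$ on $Z_\gamma^k$. Such a phase vanishes identically if $b^{ij}\in\cR_\gamma$ for $i<j$ and $b^{ii}+(b^{ii})^T\in\cR_\gamma$ for all $i$. Otherwise its polarization has a radical of large index, so its exponential has mean $o(1)$. Hence the probability is $(1+o(1))p(\gamma)$, where
\[
p(\gamma)=\pi(\cR_\gamma)\,(|Z_\gamma|/|V|)^k
\]
and $\pi(\cR_\gamma)>0$ is the proportion of tuples $(b^{ij})$ of the first kind. Note that $p$ is bounded below in terms of $L$.

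\emph{Step 3: moving along a tile.} Let $\gamma$ be $0$-separated, $U$ neutral at $\gamma$, and $\gamma'\in\gamma\Gamma(U)$. Put
\[
J=\{u'\in V_\gamma:B_\gamma(u',U)=B_\gamma(U,u')=0\}.
\]
By (\ref{change}), $\partial_{\gamma'}=\partial_\gamma\circ(1+\Delta)$, where $\Delta$ maps $S$ into its relevant particles and kills every particle with $\xi|_U=0$ and $\kappa_\gamma=0$. Thus $\Delta^2=0$. So $\gamma'$ is regular, $V_{\gamma'}=V_\gamma$, and $v_{\gamma'}=(1-\Delta)v_\gamma$. For $u'\in J$ it follows that
\[
\ell_{\gamma'}(u')=\ell_\gamma(u'),\qquad B_{\gamma'}(\cdot,u')=B_\gamma(\cdot,u'),
\]
and, if $\ell_\gamma(u')=0$, also $B_{\gamma'}(u',\cdot)=B_\gamma(u',\cdot)$.

The group $J\cap\ker\ell_\gamma$ contains $U$ and has index at most $K$ in $V_\gamma$, so sizes change by a factor of at most $K$. We conclude that $\gamma'$ is $1$-separated, that $\cR_{\gamma'}=\cR_\gamma$, that $U$ is neutral at $\gamma'$ with the same $J$, and that $Z_{\gamma'}\cap J=Z_\gamma\cap J$.

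\emph{Step 4: weights.} Call $(\gamma,U)$ \emph{exceptional} if $\gamma$ is $1$-separated, $U$ is neutral at $\gamma$, and $Z_\gamma+J\ne V_\gamma$. In that case some nonzero character $\sum_ib^i_\gamma(u_i,\cdot)$ vanishes on $Z_\gamma$, and some $b^i$ lies outside $\cR_\gamma$. For uniform $u_i\in V_\gamma$, such a character is uniform in a group of size at least $L'/K$. So exceptional pairs have probability $o(1)$, and so do tiles containing an exceptional point.

Keep the tiles that contain a $0$-separated point at which $U$ is neutral, and no exceptional point. On such a tile $|Z_\gamma|=|Z_\gamma\cap J|\,[V_\gamma:J]$ is constant, and hence so is $p$. Weight the tile by $1/p$. The resulting density of points is everywhere at most $1+o(1)$, and its mean is at least $1-\epsilon/2-o(1)$. Rescaling gives the packing.
\end{proof}

\subsection{Spread sets}
Call $\Phi\subseteq\cP(H)$ \emph{$\delta$-spread} if
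\begin{enumerate}
\item[(i)] for $0\ne F\lneq H$, each coset of $\cP(F)$ contains at most $\delta|F|^N$ elements of $\Phi$, and
\item[(ii)] $\Phi$ has energy at most $\delta|H|^{3N}$.
\end{enumerate}
Suppose $\Phi$ is $o(1)$-spread and has size $O(|H|^N)$. Then only $o(|H|^N)$ of its members have a prescribed value of $\xi|_V$ modulo a maximal subgroup $F$. This follows from (i) if $F\neq0$. If $F=0$, those members lie in a coset of a group of order $O(|H|^N)$, and we use (ii). Consequently, for fixed $m$,
\begin{equation}\label{diffuse}
\text{all but $o(|H|^{mN})$ tuples in $\Phi^m$ have $(\xi_1,\dots,\xi_m)|_V$ onto $H^m$.}
\end{equation}
A bounded union of translates of such sets is again $o(1)$-spread.

\begin{lemma}\label{poisson}
Let $n\to\infty$. Consider boundedly many disjoint $o(1)$-spread sets $\Phi_i$ of nondegenerate particles, each of size $O(|H|^N)$, with $I(\Phi_i)\to\mu_i$. Suppose no two distinct particles in their union are related by an automorphism of $H$. Then the numbers of present particles in the $\Phi_i$ converge jointly to independent Poisson variables with means $\mu_i$.
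\end{lemma}
\begin{proof}
We compute factorial moments. List $m$ of the sets, with repetition, as $\Phi_1,\dots,\Phi_m$. Regard a tuple of distinct $v_j\in\Phi_j$ as one particle $(\xi,y)\in\cP(H^m)$, and group tuples by the image $T$ of $\xi$. By Lemma \ref{presence}, only tuples in $\cP(T)$ contribute, each by $O(|T|^{-N})$.

Suppose $T\ne H^m$. Order the indices, and let $F_j$ be the $j$th projection of those elements of $T$ whose earlier coordinates vanish. Then $\prod|F_j|=|T|$. Given the earlier particles, $v_j$ lies in a coset of $\cP(F_j)$. This leaves $O(|F_j|^N)$ choices, and $o(|F_j|^N)$ unless $F_j\in\{0,H\}$. So we may assume that every $F_j$ is $0$ or $H$ in every ordering.

Let $J$ be minimal such that $T$ does not project onto $H^J$. Listing $J$ first shows that the projection is cut out by an equation $\sum_{j\in J}\alpha_js_j=0$ with $\alpha_j\in\Aut H$. The hypotheses exclude $|J|\le2$. If $|J|\ge3$, fix all but three of the particles indexed by $J$. By (ii) and Cauchy--Schwarz, those three can be chosen in $o(|H|^{2N})$ ways. So $T$ contributes $o(1)$.

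For $T=H^m$ the contribution is $|H|^{-mN}\sum_\theta\sum\e(\theta(\xi,y))$, and by (\ref{diffuse}) we may let the inner sum run over all tuples. The block-diagonal $\theta$ give $\prod_jI(\Phi_j)$.

Suppose instead that $\theta$ has a nonzero block between, say, coordinates $1$ and $2$, and fix the other particles. What remains is
\[
\Sigma=\sum_{v_1,v_2}\psi_1(v_1)\psi_2(v_2)\,\e(\beta(v_1,v_2)),\qquad|\psi_i|=1,
\]
where $\beta$ is a perfect pairing between some $\cP(H/F_1)$ and $\cP(H/F_2)$, with $h=|H/F_i|>1$. Let $r_i$ count the representations of each element of $\cP(H/F_i)$ as a difference from $\Phi_i$. Then $\|r_i\|^2=o(|H|^{4N}h^{-N})$, by (ii) if $F_i=0$ and by (i) otherwise. Two applications of Cauchy--Schwarz, followed by Parseval, give
\[
|\Sigma|^4\le|\Phi_1|^2|\Phi_2|^2\,h^N\|r_1\|\|r_2\|=o(|H|^{8N}).
\]
So these $\theta$ contribute $o(1)$.
\end{proof}

\begin{lemma}\label{spread}
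For all $H,C,k,\epsilon$ there is $\delta>0$ with the following property. If $n$ is large and $\Phi$ is $\delta$-spread with $|\Phi|\le C|H|^N$, there is a $(k,\epsilon)$-packing by tiles of rank exactly $k$ on which no particle of $\Phi$ is active.
\end{lemma}
\begin{proof}
Take a sequence of counterexamples with $n\to\infty$ and $\delta\to0$, passing to subsequences freely. Delete degenerate particles. The maps $v\mapsto\alpha v+v_s$, with $\alpha\in\Aut H$, preserve relevance and the kernel of $\xi|_V$, so we keep one particle from each orbit. It suffices to find a packing on which all relevant particles have $\xi|_U=0$.

Let $U,U'$ be independent and random of rank $k$. For $\bar\xi\in\Hom(U+U',H)$ and $z\in H\otimes(U+U')$, both identified with $H^{2k}$, let $X(\bar\xi,z)$ count the $v\in\Phi$ with $\xi|_{U+U'}=\bar\xi$ and $\partial_\gamma(v)=z$. By (\ref{shift}), this counts present particles among the translates $v+v_s-(0,z)$.

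Two differently indexed translates can be related by an automorphism only if some $v\in\Phi$ and some $\alpha v'+v_s$, with $v'\in\Phi$, differ by $(0,z')$ for a nonzero $z'\in H\otimes(U+U')$. If the coordinates of a given $z'$ generate $F$, it lies in $H\otimes(U+U')$ with probability $O(|F|^{-N})$. For fixed $v$ and $F$, spreadness leaves only $o(|F|^N)$ candidates $v'$. So with probability $1-o(1)$ we remove all these coincidences by deleting $o(|H|^N)$ particles. This changes the counts with probability $o(1)$.

The probability that $v+v_s-(0,z)$ is present depends on $v$ only through $\bar\xi$ and through the class of $v$ determined by $\xi(u_0)$, the $u_0$-coordinate of $y$, and the values $\theta(\xi,y)$. There are boundedly many classes, and for $z=0$ there is no dependence on $\bar\xi$. By (\ref{diffuse}) and the second moment method, $\bar\xi$ is equidistributed in each class up to $o(|H|^N)$, with probability $1-o(1)$. Lemma \ref{poisson} now shows that the $X(\bar\xi,z)$ converge to independent Poisson variables with deterministic means $\mu(\bar\xi,z)$, and that $\mu(\bar\xi,0)$ does not depend on $\bar\xi$.

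Consider the tile weight
\[
W=\prod_{v\text{ relevant to }\gamma\Gamma(U)}|H|^k\,1[\xi|_U=0]=\prod_{\bar\xi,z}(1+\phi(\bar\xi,z))^{X(\bar\xi,z)},
\]
where $\phi=(|H|^k1[\bar\xi|_U=0]-1)\,1[z\in H\otimes U]$. Define $W'$ and $\phi'$ using $U'$. In the Poisson limit, $\E W=\E W'>0$ and
\[
\frac{\E WW'}{\E W\,\E W'}=\exp\Big(\sum_{\bar\xi,z}\mu\phi\phi'\Big)=1,
\]
since only $z=0$ contributes and the sum over $\bar\xi$ then vanishes. Divide $W$ by its limiting mean and truncate it at a large constant. For large $n$, Lemma \ref{weights} applies, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{particles}]
Restrict $\Phi$ to a tile by sending each relevant particle to $(\xi|_{\tU},y-M\xi)$. Then $I(\Phi|_t)=0$ exactly when no particle is active on $t$. If no particle of $\Phi'\subseteq\Phi$ is active on a packing $\nu$, then
\begin{equation}\label{drop}
\int I(\Phi|_t)\,d\nu\le I(\Phi)-I(\Phi').
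\end{equation}
The simultaneous statement follows from the single one by composing packings, using (\ref{drop}) and Markov's inequality to keep the remaining sets under control.

For a single set we induct on $|H|$ and apply Lemma \ref{iterate} with potential $I$, calling $\Phi$ good if $I(\Phi)=0$. Discard particles that are degenerate or never present. Then $|\Phi|=O(|H|^N)$, and $I(\Phi')\ge|\Phi'|/|H|^N$ for all $\Phi'\subseteq\Phi$. Take $\delta_0$ from Lemma \ref{spread} with error $\epsilon/2$, and let $\delta_1$ be small in terms of $H,k,\epsilon$.

For $0\ne F\lneq H$, let $\Phi_F$ consist of the particles lying in cosets of $\cP(F)$ that contain more than $\delta_0|F|^N$ members of $\Phi$. The image of $\Phi_F$ in $\cP(H/F)$ has size $O(|H/F|^N)$, and active particles have active images. So if some $|\Phi_F|\ge\delta_1|H|^N$, induction and (\ref{drop}) give alternative (b).

Otherwise let $\Phi'=\Phi\setminus\bigcup_F\Phi_F$, which satisfies (i). If it also satisfies (ii), apply Lemma \ref{spread}. The tiles on which a particle of $\Phi\setminus\Phi'$ is active have mass at most $|\Gamma(\Z_q^k)|\,I(\Phi\setminus\Phi')\le\epsilon/2$. This gives (a).

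If (ii) fails, Fact \ref{bsg} gives a coset $v_0+S$, with $|S|\le C_1|H|^N$, that contains at least $|H|^N/C_1$ elements of $\Phi'$. Splitting it into cosets of $S\cap\cP(F)$ and using (i) gives $|S\cap\cP(F)|\le C_1^2|F|^N$. Apply Lemma \ref{subgroup}. On each tile, all relevant particles of $v_0+S$ have the same restriction $\xi|_U$. After shrinking into its kernel, none is active. So (\ref{drop}) gives (b).
\end{proof}

\section{Regularity lemma}\label{sec:reg}
The functions $\e(\lambda(\omega)+\mu(c))$, with $\lambda$ an alternating bicharacter of $V$ and $\mu$ a character, form an orthonormal basis on $\Gamma(V)$. The \emph{degree} of such a function is the index of $\rad\lambda\cap\ker\mu$. If $\mu$ vanishes on $\rad\lambda$, its \emph{type} is the isomorphism class of the symplectic module $V/\rad\lambda$. Here \emph{symplectic} means equipped with a nondegenerate alternating bicharacter. Write $f^E$ for the part of $f$ of type $E$, and $f^{>j}$ for the part of degree greater than $j$.

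Restricting a basis function to a tile replaces $(\lambda,\mu)$ by the restriction of $(\lambda,\mu+\lambda(c,\cdot))$ to $U$, up to a constant phase. Either the degree drops, or the degree and the type (or lack of one) are unchanged.

\begin{theorem}\label{regularity}
Let $E\ne0$ be symplectic, and let $n$ be large in terms of $E,k,\epsilon$. If $g=g^E$ and $\|g\|\le1$, there is a $(k,\epsilon)$-packing on whose tiles $\|(g|_t)^E\|\le\epsilon$.
\end{theorem}

Let $\Omega$ be the form on $E$, and let $X=\Hom(\tV,E)$. For $x\in X$ and $a\in\ell^2(X)$, put
\[
\Psi_M(x)=\e(\langle x^*\Omega,M\rangle),\qquad g_a(M)=\sum_xa(x)\Psi_M(x),\qquad\tau a=(g_a)^E .
\]
The terms with $x|_V$ onto have type $E$, and the others have degree less than $|E|$. Each basis function of type $E$ arises from exactly $|\Sp(E)|$ values of $x$. Thus $\tau$ is bounded, and each $g=g^E$ equals $g_{a}$ for $a=a_g:=\tau^*g/|\Sp(E)|$. This vector is supported on those $x$ with $x|_V$ onto, and $\|a_g\|\le\|g\|$.

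Pair $E\otimes\tV$ with $X$ by $\Omega(s\otimes u,x)=\Omega(s,x(u))$. Direct expansion gives
\begin{gather}
\Psi_M(x+\xi)=\Psi_M(x)\Psi_M(\xi)\,\e(\Omega(M\xi,x)),\qquad\Omega(M\xi,x)=\Omega(Mx,\xi),\label{polar}\\
g_a|_t=g_b,\qquad b(\bar x)=\sum_{x|_{\tU}=\bar x}a(x)\Psi_M(x).\label{restrict}
\end{gather}

\subsection{Weyl operators}
For $v=(\xi,y)\in\cP(E)$, define
\[
W_va(x)=\e(\Omega(y,x))\,a(x+\xi),\qquad\chi_a(v)=\langle W_va,a\rangle.
\]
These operators form a projective representation of $\cP(E)$, with a nondegenerate commutator pairing. If $R\le E$ is isotropic, those with $v\in\cP(R)$ form a genuine representation. Let $\Pi^R_o$ be the projections onto its joint eigenspaces, and put
\[
\sigma_R(a)=|R|^N\max_o\|\Pi^R_oa\|^2,\qquad\sigma(a)=\max_R\sigma_R(a),
\]
where $R=0$ is allowed.

The eigenspaces are indexed by particles $o=(\eta,\phi)\in\cP(E/R^\perp)$. A vector $z$ in the $o$th eigenspace is supported on $x\equiv\eta\pmod{R^\perp}$, and $z(x+\xi)=\e(-\Omega(\phi,\xi))z(x)$ for $\xi\in\Hom(\tV,R)$. By (\ref{polar}), $g_z$ vanishes wherever $o$ is not present. If $\eta|_U$ is not onto, then neither is $x|_U$. Hence
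\begin{equation}\label{inactive}
(g_z|_t)^E=0\quad\text{unless $o$ is active on $t$.}
\end{equation}

A \emph{product vector} is a unit vector $a'\otimes a''$ for an orthogonal decomposition $E=E'\oplus E''$ into nonzero parts. A \emph{stabilizer vector} is a unit joint eigenvector for a maximal isotropic subgroup $S\le\cP(E)$, which has size $|E|^N$. We call $a$ \emph{$\delta$-uniform} if $\sigma_R(a)\le\delta^2$ for all isotropic $R\ne0$, and $|\langle a,z\rangle|\le\delta$ for all product and stabilizer vectors $z$. Bounded $o(1)$-uniform sequences are closed under linear combinations and Weyl operators.

Let $S\le\cP(E)$ be any subgroup, with radical $S_0$. By the Stone--von Neumann theorem, each joint eigenspace of $S_0$ is a multiple of one irreducible projective representation of $S$, of dimension $[S:S_0]^{1/2}$. Let $\Pi_o$ project onto the eigenspace, and let $\rho_o$ be the reduced density operator of $\Pi_oa$ on that representation. Schur orthogonality gives
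\begin{equation}\label{schur}
\sum_{v\in S}|\chi_a(v)|^2=\sqrt{|S||S_0|}\sum_o\operatorname{tr}\rho_o^2\le\sqrt{|S||S_0|}\,\|a\|^2\max_o\|\Pi_oa\|^2 .
\end{equation}
In particular, for $F\le E$ and $R=F\cap F^\perp$,
\begin{equation}\label{Fsum}
\sum_{v\in\cP(F)}|\chi_a(v)|^2\le|F|^N\|a\|^2\sigma_R(a).
\end{equation}
If $R=0$ and $0\ne F\ne E$, then $E=F\oplus F^\perp$, and $\operatorname{tr}\rho^2\le\|a\|^2\max|\langle a,z\rangle|^2$ over product vectors $z$.

\begin{lemma}\label{stab}
If $a$ is bounded and $o(1)$-uniform, then
\[
\sum_{v\in\cP(F)}|\chi_a(v)|^2=o(|F|^N)\quad(0\ne F\lneq E),\qquad\sum_{v\in\cP(E)}|\chi_a(v)|^4=o(|E|^N).
\]
\end{lemma}
\begin{proof}
The first claim follows from the two bounds just given. For the second, we may assume $\|a\|=1$. Put $D=|E|^N$ and $p=|\chi_a|^2\le1$. Schur orthogonality shows that $\sum p=D$, and that the symplectic Fourier transform of $p$ is $Dp$.

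Suppose $\sum p^2\ge\delta D$. Then the $p$-weighted energy is $D^2\sum p^4\ge\delta^3D^3$. Quadruples with a term outside $\Phi=\{p\ge\delta^3/8\}$ contribute at most $\delta^3D^3/2$, and $|\Phi|\le8D/\delta^3$. Fact \ref{bsg} gives a subgroup $S$ of size $O_\delta(D)$ with a coset on which $\sum p\gg_\delta D$. As $p$ is positive definite, the same bound holds on $S$.

Since $|S_0|\le D$, (\ref{schur}) shows that $|S_0|\gg_\delta D$ and that some $\|\Pi_oa\|\gg_\delta1$. That eigenspace has bounded dimension and an orthonormal basis of stabilizer vectors. This contradicts uniformity.
\end{proof}

\begin{lemma}\label{tensor}
Let $R$ be isotropic in an orthogonal sum $E_1\oplus E_2$, and put $R_i=R\cap E_i$. Then
\[
\sigma_R(a_1\otimes a_2)\le\sigma_{R_1}(a_1)^{1/2}\sigma(a_1)^{1/2}\sigma(a_2).
\]
In particular $\sigma(a_1\otimes a_2)\le\sigma(a_1)\sigma(a_2)$.
\end{lemma}
\begin{proof}
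An eigenspace $o$ for $R$ determines eigenspaces for the $R_i$. Let $b_i$ be the projection of $a_i$ onto the corresponding one. Writing $\Pi^R_o$ as an average of Weyl operators gives
\[
\|\Pi_o^R(a_1\otimes a_2)\|^2\le|R|^{-2N}\sum_{v\in\cP(R)}|\chi_{b_1}(v_1)||\chi_{b_2}(v_2)|.
\]
The projection of $R$ to $E_1$ has size $|R|/|R_2|$, and its radical contains $R_1$. So (\ref{Fsum}) gives
\[
\sum_{v\in\cP(R)}|\chi_{b_1}(v_1)|^2\le(|R||R_2|)^N\|b_1\|^2\sigma(a_1)\le\Big(\frac{|R||R_2|}{|R_1|}\Big)^N\sigma_{R_1}(a_1)\sigma(a_1).
\]
The symmetric bound holds for $b_2$. Now apply Cauchy--Schwarz.
\end{proof}

\subsection{Uniform vectors}
\begin{lemma}\label{wick}
For $j\le m$, let $E_j$ be $(E,\Omega)$ or $(E,-\Omega)$. Let $a_j$ be a bounded $o(1)$-uniform vector for $E_j$, supported on surjective $x$. Then
\[
\E\prod_jg_{a_j}=\sum_{\text{perfect matchings}}\ \prod_{\{i,j\}}\E\,g_{a_i}g_{a_j}+o(1).
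\]
\end{lemma}
\begin{proof}
We may assume all $\sigma(a_j)\le1$. Put $a=\bigotimes a_j$. The left side is the sum of $a(x)$ over those $x:\tV\to\bigoplus E_j$ with isotropic image. By M\"obius inversion it equals
\[
\sum_{T\text{ isotropic}}\mu_T\Lambda_T,\qquad\Lambda_T=\sum_{x\in\Hom(\tV,T)}a(x),
\]
where the $\mu_T$ are bounded and $\mu_T=1$ for maximal $T$. The indicator of $\Hom(\tV,T)$ is a joint eigenvector for $\cP(T)$, of norm $|T|^{N/2}$. So $|\Lambda_T|^2\le\sigma_T(a)$.

For a set $J$ of indices, let $T_J$ consist of the elements of $T$ supported on $J$. Take $J$ minimal with $T_J\ne0$, so that each coordinate projection of $T_J$ in $J$ is injective. Call $J$ a \emph{pair} if $|J|=2$ and $|T_J|=|E|$.

We claim that if $J$ is not a pair, then $\sigma_{T_J}(\bigotimes_{j\in J}a_j)=o(1)$. For $|J|=1$ this is uniformity. Otherwise the quantity is at most
\[
|T_J|^{-N}\sum_{v\in\cP(T_J)}\prod_{j\in J}|\chi_{a_j}(v_j)|.
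\]
If $|T_J|<|E|$, apply Cauchy--Schwarz to two factors and use Lemma \ref{stab}. If $|T_J|=|E|$, then $|J|\ge3$. Apply H\"older with exponents $2,4,4$ to three factors, and use (\ref{Fsum}) and Lemma \ref{stab}. This proves the claim, and Lemma \ref{tensor} then gives $\Lambda_T=o(1)$.

If $J$ is a pair, $T_J$ is the graph of an anti-isometry and is maximal isotropic in its two coordinates. So $T=T_J\oplus T_{J^c}$, and we repeat the argument in $J^c$. If some index is left on which $T$ vanishes, then $\Lambda_T=0$, since $a_j(0)=0$. The surviving $T$ are therefore sums of graphs of anti-isometries along a perfect matching. They are maximal, and they give the stated sum because
\begin{equation}\label{cov}
\E\,g_{a_i}g_{a_j}=\sum_{O}\sum_xa_i(x)a_j(Ox),
\end{equation}
where $O$ ranges over anti-isometries $E_i\to E_j$.
\end{proof}

The conjugate of $g_a$ is $g_{\bar a}$ for the form $-\Omega$. So any fixed family of such functions is asymptotically jointly Gaussian, once its covariances converge.

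\begin{lemma}\label{gauss}
For all $E,C,k,\epsilon$ there is $\delta>0$ with the following property. If $n$ is large, $g=g^E$, $\|g\|\le C$, and $a_g$ is $\delta$-uniform, then there is a $(k,\epsilon)$-packing on whose tiles $\|(g|_t)^E\|\le\epsilon$.
\end{lemma}
\begin{proof}
Again take a sequence of counterexamples with $n\to\infty$ and $\delta\to0$. Write $a=a_g$ and $x=(x|_V,x(u_0))$. For $\bar x\in\Hom(U,E)\cong E^k$, let $Y^{\bar x}(\gamma)\in\mathbb C^{E\times E}$ have as its $(s,s')$ coordinate the function $g_b(\gamma)$, where
\[
b(x)=1[x|_U=\bar x]\ 1[x(u_0)=s]\ a(x|_V,s').
\]
Each $b$ is a bounded combination of Weyl translates of $a$, so it is $o(1)$-uniform. The vector $Z=\sum_{\bar x}Y^{\bar x}$ does not depend on $U$, and $g=\sum_sZ_{s,s}$.

By (\ref{move}), replacing $\gamma$ by $\gamma\cdot(u,\omega)$ replaces $Y^{\bar x}_{s,s'}$ by $Y^{\bar x}_{s-\bar x(u),s'}$ times a phase depending only on $\bar x,s,u,\omega$. So $\Gamma(U)$ acts on $Y=(Y^{\bar x})$ by fixed unitary matrices that preserve its law, and it acts trivially on $Y^0$.

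Let $U,U'$ be independent and random, giving $Y$ and $Y'$. Covariances are given by (\ref{cov}), whose inner sums have bounded $\ell^1$ norm. Uniformity for cyclic $R$ shows that a prescribed value of $\Omega(s,x(\cdot))|_V$, with $s\neq0$, carries $o(1)$ of the mass of each coefficient vector. Hence the pairs $(x,x')$ that are not jointly onto $E^2$ on $V$ have total weight $o(1)$. For all other pairs, $x|_{U+U'}$ and $x'|_{U+U'}$ are independent and uniform. By the second moment method, prescribing $x|_{U+U'}$ multiplies each inner sum by $|E|^{-2k}$, up to $o(1)$ in probability.

So, along a subsequence, $(Y,Y')$ converges to a fixed centered Gaussian vector. With $\beta=|E|^{-k}$, its real covariance matrices satisfy
\[
\Cov(Y^{\bar x},Z)=\beta\Cov Z,\qquad\Cov(Y^{\bar x},Y'^{\bar x'})=\beta^2\Cov Z,\qquad\Cov(Y^0,Y^{\bar x})=0\quad(\bar x\ne0).
\]
Thus $Y$ and $Y'$ are conditionally independent given $Z$, and $\Cov Y^0=\beta\Cov Z$.

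Scale every $Y^{\bar x}$ with $\bar x\ne0$ by a small $\theta>0$, and scale $Y^0$ by $\theta'$, where $\beta\theta'^2+(1-\beta)\theta^2=1$. Let $W(Y)$ be the density of the new Gaussian law with respect to the old one. Extend $W$ from their common support by orthogonal projection. It is continuous and $\Gamma(U)$-invariant. The law of $Z$ is unchanged, so $\E[W\mid Z]=1$, and therefore $\E W(Y)=\E W(Y)W(Y')=1$.

Multiply $W$ by a continuous cutoff that requires $\sum_{\bar x\ne0}\|Y^{\bar x}\|\le\epsilon/|E|$, and then truncate at a large constant. For small $\theta$ this loses arbitrarily little of the mean. The result is a tile weight to which Lemma \ref{weights} applies for large $n$. Where it is positive, $g|_t$ is within $\epsilon$ of a constant, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{regularity}}\label{sec:proofreg}
We induct on $|E|$.

\begin{lemma}\label{structured}
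Assume Theorem \ref{regularity} for smaller modules, and let $n$ be large in terms of $E,K,\eta$. Then every product or stabilizer vector $z$ has a $(K,\eta)$-packing $\nu$ with $\int\|(g_z|_t)^E\|\,d\nu\le\eta$.
\end{lemma}
\begin{proof}
If $z=a'\otimes a''$, then $g_z=g_{a'}g_{a''}$. Degree is submultiplicative. A basis function of degree $|E|$ is a product of ones of degrees $|E'|$ and $|E''|$ in boundedly many ways, since both factors must be defined on its quotient of $V$. Hence
\[
\|(g_z|_t)^E\|=O\big(\|(g_{a'}|_t)^{E'}\|\,\|(g_{a''}|_t)^{E''}\|\big).
\]
Make the first factor small by induction. The second has bounded integral on any packing.

Now let $z$ be stabilized by $S$. Suppose first that $|S\cap\cP(F)|>|F|^N$ for some $F$, and put $R=F\cap F^\perp$. The image of $S\cap\cP(F)$ in $\cP(F/R)$ is isotropic, so has size at most $|F/R|^N$. Thus $|S\cap\cP(R)|>|R|^N$. So $R\ne0$, and $z$ has components in at most $|R|^N$ eigenspaces for $R$. Apply Proposition \ref{particles} and (\ref{inactive}).

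Otherwise apply Lemma \ref{subgroup} to $S$. By (\ref{polar}), $\Psi_Mz$ is stabilized by $\{(\xi,y-M\xi):(\xi,y)\in S\}$, so $\chi_{\Psi_Mz}$ is supported on this group. The vector $b$ in (\ref{restrict}) satisfies
\[
\chi_b(\bar\xi,\bar y)=\sum_{\xi|_{\tU}=\bar\xi}\chi_{\Psi_Mz}(\xi,\bar y)\qquad(\bar y\in E\otimes\tU).
\]
On our tiles this vanishes unless $\bar\xi|_U=0$. So all $\bar x$ in the support of $b$ have the same restriction to $U$. Shrinking into its kernel makes $g_z$ constant.
\end{proof}

We now apply Lemma \ref{iterate}. The objects are functions $g=g^E$, restriction is $g\mapsto(g|_t)^E$, the potential is $\|g\|$, and good means $\|g\|\le\epsilon$. Note that $\int\|(g|_t)^E\|\,d\nu\le\|g\|$ for any packing. Let $\|g\|\le C=1/\epsilon$, and take $\delta_0$ from Lemma \ref{gauss} with error $\epsilon/2$.

Suppose $|\langle a_g,z\rangle|\ge\delta_0/2$ for a product or stabilizer vector $z$. Removing the projection of $g$ onto $\tau z$ decreases $\|g\|$ by a fixed amount, and the part removed is a bounded multiple of $\tau z$. Lemma \ref{structured} gives (b).

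Otherwise, let $g_1$ be the nearest point to $g$ in the closed convex set
\[
\mathcal K=\{h=h^E:\ \sigma_R(a_h)\le\delta_0^2\text{ for all isotropic }R\ne0\},
\]
and put $g_2=g-g_1$. Then
\[
\|g_1\|^2\le\|g\|^2-\|g_2\|^2,\qquad\sup_{h\in\mathcal K}\operatorname{Re}\langle g_2,h\rangle=\operatorname{Re}\langle g_2,g_1\rangle\le C^2 .
\]
Put $\delta_1=\min(\delta_0/2,\epsilon^2/4)$. If $\|g_2\|\le\delta_1$, then $a_{g_1}$ is $\delta_0$-uniform. Lemma \ref{gauss} for $g_1$ and Markov's inequality for $g_2$ give (a).

Finally, suppose $\|g_2\|>\delta_1$. By the bipolar theorem,
\[
g_2=\sum_{R\ne0}\sum_o\tau z_{R,o},\qquad z_{R,o}\in\operatorname{im}\Pi^R_o,\qquad\sum_{R,o}|R|^{-N/2}\|z_{R,o}\|\le C^2/\delta_0 .
\]
Call a term \emph{light} if $\|z_{R,o}\|\le\zeta|R|^{-N/2}$. For each $R$ the light terms are orthogonal, and their sum has squared norm at most $\zeta C^2/\delta_0$. Fix $\zeta$ so that the light part of $g_2$ has norm at most $\delta_1^2/4C$.

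For each $R$, only $O(|R|^N)$ other terms remain. Proposition \ref{particles} gives a $(K,\eta)$-packing on which none of their particles is active. By (\ref{inactive}),
\[
\int\|(g|_t)^E\|\,d\nu\le\|g_1\|+\frac{\delta_1^2}{4C}\le\|g\|-\frac{\delta_1^2}{4C}.
\]
This is (b), and the theorem follows. \qed

\section{Counting pairs}\label{sec:count}
\begin{proof}[Proof of Theorem \ref{pairs}]
Let $Pf(\gamma)=\E_hf(\gamma\cdot(h,0))$, a self-adjoint operator. On functions $\psi(c)\e(\lambda(\omega))$ it acts on $\psi$ by the kernel $\e(\lambda(c,c'))$. So it kills basis functions with no type, and it preserves type $E$, where its norm is $|E|^{-1/2}$. For $0\le f\le1$ and any $D$, therefore,
\begin{equation}\label{spectral}
\langle f,Pf\rangle\ge(\E f)^2-\sum_{1<|E|\le D}\|f^E\|^2-D^{-1/2}.
\end{equation}

Put $\epsilon=\alpha^2/100$, $D=\lceil\epsilon^{-2}\rceil$ and $q_0=D!$. Choose $k$ with $\sum_pp^{-k}\le\epsilon$, where $p$ ranges over primes. Pulling $f$ back to a larger modulus, we may assume $q_0\mid q$. We apply Lemma \ref{iterate} with potential $\sum_{1\le j<D}\|f^{>j}\|^2\le D$. We call $f$ good if the sum in (\ref{spectral}) is at most $\epsilon$, and a good $f$ satisfies (a) trivially.

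If $f$ is not good, then some $\|f^E\|^2$ with $1<|E|\le D$ is bounded below in terms of $\epsilon$. This $f^E$ factors through $\Gamma(\Z_{q_0}^n)$. Apply Theorem \ref{regularity} there, with error $\eta$, and lift each tile uniformly to a tile modulo $q$ of the same rank. The result is a packing $\nu$, because it is invariant under left multiplication by the kernel of reduction. By symmetry, in each rank it is at most a constant times the uniform measure on tiles, with the constant depending only on $n$ and $q_0$.

For every $j$ we have $\int\|(f|_t)^{>j}\|^2d\nu\le\|f^{>j}\|^2$. For $j=|E|-1$ we have the stronger bound
\[
\int\|(f|_t)^{>j}\|^2d\nu\le(\|f^{>j}-f^E\|+\eta)^2\le\|f^{>j}\|^2-\|f^E\|^2+3\eta .
\]
This gives (b), with all parameters independent of $q$.

So for some $n=n(\alpha)$ there is a $(k,4\epsilon)$-packing $\nu$ on whose tiles $f$ is good. In each rank it is at most $C(\alpha)$ times the uniform measure. On each tile, at most an $\epsilon$ fraction of $h\in U$ fail to be primitive. By (\ref{spectral}) and Cauchy--Schwarz, the $\nu$-integral of the density of primitive pairs within a tile is at least $(\alpha-4\epsilon)^2-3\epsilon\ge\alpha^2/2$. A uniform primitive pair in a uniform tile is a uniform primitive pair in $\Gamma(V)$, so the theorem follows.
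\end{proof}

We next remove the modulus.

\begin{proposition}\label{local}
For every $\beta>0$ there are $n$, a finite set $Q\subset\Z^n$, and $c>0$ such that the following holds. Let $K$ be a compact abelian group, $\psi:\bigwedge^2\Z^n\to K$ a homomorphism, and $A_u\subseteq K$ a set of measure at least $\beta$ for each $u\in Q$. Then there are $u,u'\in Q$, with $u'-u$ primitive, such that
\[
\Pr_{\kappa\in K}\big[\kappa\in A_u,\ \kappa+\psi(u\wedge u')\in A_{u'}\big]\ge c .
\]
\end{proposition}
\begin{proof}
Take $n$ and $c_0$ from Theorem \ref{pairs} for density $\beta/2$, with $n\geq2$. Suppose that for every $L$ the statement fails with $Q=[-L,L]^n$ and $c=1/L$. For uniform $u_1\in Q$ and $\kappa\in K$, form the random set
\[
\mathcal A=\{(u,\omega):u_1+u\in Q,\ \kappa+\psi(\omega+u_1\wedge u)\in A_{u_1+u}\}\subseteq\Gamma(\Z^n).
\]
Left translation amounts to shifting $u_1$ and $\kappa$. So a weak limit as $L\to\infty$ is a translation-invariant random set. Let $\pi$ be the associated unitary representation, and let $f$ be the indicator that $\mathcal A$ contains the identity. Then $\E f\ge\beta$, and $\langle f,\pi(h,0)f\rangle=0$ for all primitive $h$.

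Let $f_q$ be the projection of $f$ onto the vectors fixed by the kernel of reduction modulo $q$. Let $f_\infty$ be the limit of $f_q$ along $q=m!$. We claim that if $f'$ is orthogonal to all vectors fixed by finite-index subgroups, then $\pi(h,0)f'$ averages to zero as $h$ ranges over a residue class modulo $q$ in a growing box.

To see this, decompose $f'$ spectrally under the center. Suppose it is an eigenvector with a torsion character, of order dividing a multiple $q'$ of $q$. On its eigenspace, $h\mapsto\pi(h,0)$ is a representation of $q'\Z^n$. So the mean ergodic theorem applies in each class modulo $q'$, and gives the limit zero.

Suppose instead that the spectral measure $\varsigma$ of $f'$ gives no mass to torsion characters. Since $(h,0)^{-1}(h+h',0)=(h',-h\wedge h')$, the averages over $h$ of $\langle\pi(h+h',0)f',\pi(h,0)f'\rangle$ are asymptotically bounded by
\[
\|f'\|\,\varsigma\{\lambda:\lambda(q\Z^n\wedge h')=0\}^{1/2}.
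\]
For each non-torsion $\lambda$, such $h'$ form a subgroup of infinite index. So this bound averages to zero over $h'\in q\Z^n$, and van der Corput's lemma proves the claim.

Now average $\langle f,\pi(h,0)f\rangle\,1[h\text{ is primitive modulo }q]$ over a growing box, with $q=m!$. Apply Theorem \ref{pairs} to $f_q$ on each orbit, and the claim to $f-f_\infty$. The lower limit is at least $c_0\beta/2-2\|f_\infty-f_q\|$. But only $h$ divisible by a prime greater than $m$ contribute, so the upper limit is at most $\sum_{p>m}p^{-n}$. Letting $m\to\infty$ gives a contradiction.
\end{proof}

\section{Reduction of corners to pairs}\label{sec:corners}
Let $G$ be as in Theorem \ref{main}. Let $K$ be the closure of its commutator subgroup, and let $V=G/K$, written additively. Write $xy=yx[\bar x,\bar y]$, where $[\cdot,\cdot]:V\times V\to K$ is bilinear and alternating. The \emph{state} of $(x,y)$ is $(\bar x,xy)\in V\times G$. It determines $\bar y$. Given the state, each of $x$ and $y$ is uniform in its coset of $K$.

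For a random corner, put $P_0=(x,y)$, $P_1=(gx,y)$ and $P_2=(x,gy)$. The variables $c=\bar x$, $c'=\overline{gx}$ and $z=xgy$ are independent and uniform. The states of $P_2$ and $P_1$ are
\[
(c,z)\qquad\text{and}\qquad(c',z[c',c]),
\]
and $(\bar x,\bar y)=(c,\bar z-c')$. Given $(c,c',z)$, the elements $x$ and $y$ are independent and uniform in their cosets.

\begin{lemma}\label{states}
Let $B$ be a set of states of measure at least $\beta$. Let $B_0$ be the set of $(a,b)\in V^2$ such that a random point with $(\bar x,\bar y)=(a,b)$ has its state in $B$ with probability at least $\beta/2$. Then with probability at least $c_1(\beta)>0$, both $P_1$ and $P_2$ have states in $B$, and $(\bar x,\bar y)\in B_0$.
\end{lemma}
\begin{proof}
The set $B_0$ has measure at least $\beta/2$. Take $n,Q,c_0$ from Proposition \ref{local} for $\beta/2$. Choose $a,b\in V$ and a homomorphism $\varphi:\Z^n\to V$ uniformly at random. We claim that, with probability bounded below in terms of $\beta$,
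\begin{equation}\label{grid}
(a+\varphi(u),\,b-\varphi(u'))\in B_0\qquad\text{for all }u,u'\in Q .
\end{equation}
To see this, take independent $\varphi_1,\dots,\varphi_m$, and send a word $((u_i,u_i'))_{i\le m}$ over the alphabet $Q^2$ to
\[
\Big(a+\sum_i\varphi_i(u_i),\ b-\sum_i\varphi_i(u_i')\Big).
\]
With probability at least $\beta/4$, at least a $\beta/4$ fraction of words land in $B_0$. For suitable $m$, the density Hales--Jewett theorem then gives a line that does. Each of the boundedly many lines is distributed as the grid in (\ref{grid}), which proves the claim.

Given (\ref{grid}), choose $z_0$ above $a+b$, and put
\[
A_u=\{\kappa\in K:(a+\varphi(u),\,z_0\kappa[\varphi(u),a])\in B\},\qquad\psi(u\wedge u')=[\varphi(u'),\varphi(u)].
\]
Each $A_u$ has measure at least $\beta/2$. Proposition \ref{local} gives $u,u'$ such that, with $c=a+\varphi(u)$ and $c'=a+\varphi(u')$, a $c_0$ fraction of the $z$ above $a+b$ have both $(c,z)$ and $(c',z[c',c])$ in $B$. Also $(c,\bar z-c')\in B_0$ by (\ref{grid}). There are at most $|Q|^2$ pairs $(u,u')$. For each one with primitive difference, $(c,c',a+b)$ is uniform in $V^3$. The lemma follows.
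\end{proof}

Let $f=1_A$ and $\Lambda(F_0,F_1,F_2)=\E\prod_iF_i(P_i)$. Given finite partitions $\mathcal I,\mathcal J$ of $G$, define $\sigma$-algebras on $G\times G$ as follows:
\begin{itemize}
\item $\cB_0$ is generated by $\bar x$, $\bar y$, the $\mathcal I$-cell of $x$, and the $\mathcal J$-cell of $y$;
\item $\cB_1$ is generated by the state and the $\mathcal J$-cell of $y$;
\item $\cB_2$ is generated by the state and the $\mathcal I$-cell of $x$.
\end{itemize}
Put $f_i=\E(f\mid\cB_i)$.

\begin{lemma}\label{weak}
For $\eta>0$, any $\mathcal I,\mathcal J$ have refinements, with $O_\eta(1)$ times as many cells, for which $|\Lambda(f,f,f)-\Lambda(f_0,f_1,f_2)|\le\eta$.
\end{lemma}
\begin{proof}
With $z_1=gxy$, we have $P_1=(z_1y^{-1},y)$ and $P_2=(x,z_1x^{-1}[\bar y,\bar x])$. So for any bounded $F$, the expectation of $f_0(P_0)F(P_2)$ given $P_1$ depends only on $z_1$, $\bar y$ and the cell of $y$. It is therefore $\cB_1$-measurable. Likewise the expectation of $f_0(P_0)F(P_1)$ given $P_2$ is $\cB_2$-measurable. Hence $\Lambda(f_0,f,f)=\Lambda(f_0,f_1,f_2)$.

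Next, average $z_1$ over each coset of $K$ and expand in characters $\lambda$ of $K$. Cauchy--Schwarz and Parseval bound $|\Lambda(f-f_0,f,f)|$ by the supremum over $\lambda$ of the operator norm of the kernel
\[
(f-f_0)(x,y)\,\e(\lambda([\bar y,\bar x])).
\]
If this exceeds $\eta$, then so does the box norm of some such kernel. That kernel has correlation at least $\eta^4$ with a product $\phi(x)\phi'(y)$, where $|\phi|,|\phi'|\le1$. Refine $\mathcal I$ and $\mathcal J$ by approximate level sets of $\phi$ and $\phi'$. Since the commutator phase is $\cB_0$-measurable, $\|f_0\|^2$ increases by $\gg\eta^8$. This can happen only $O_\eta(1)$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\epsilon=(\alpha^2/2000)^2$, and let $\eta(m)>0$ be a function to be chosen. Apply Lemma \ref{weak} repeatedly. The sum $\sum_i\|f_i\|^2$ never decreases and is at most $3$. So we find partitions $\mathcal I,\mathcal J$ with at most $m$ cells each, and refinements with conditional expectations $f_i'$, such that
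\[
\sum_i\|f_i'-f_i\|^2\le\epsilon,\qquad|\Lambda(f,f,f)-\Lambda(f_0',f_1',f_2')|\le\eta(m).
\]
Here $m$ is bounded in terms of $\alpha$ and the function $\eta$.

Call $(x,y)$ \emph{good} if
\[
f_i\ge\alpha/10\quad\text{and}\quad\E(|f_i'-f_i|\mid\cB_i)\le\alpha/100\qquad(i=0,1,2)
\]
hold there, and the cells of $x$ and $y$ have relative measure at least $\alpha/10m$ in $xK$ and $yK$. The three conditions on $f_i$ and the two on cells each exclude a subset of $A$ of measure at most $\alpha/10$. By Markov's inequality, the remaining conditions exclude at most $\alpha/6$ in total. So the good points have measure at least $\alpha/3$.

Choose cells $I,J$ such that the good points of $I\times J$ have measure at least $\beta=\alpha/3m^2$. Within $I\times J$, goodness depends only on the state. Let $B$ be the set of states of these good points, and apply Lemma \ref{states}.

Fix $(c,c',z)$ satisfying its conclusion. With probability at least $(\alpha/10m)^2$ we have $x\in I$ and $y\in J$. Conditioned on this, each $P_i$ is uniform on an atom of $\cB_i$ that contains a good point. Thus $f_i'(P_i)<\alpha/20$ has conditional probability at most $1/5$ for each $i$. Hence
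\[
\Lambda(f_0',f_1',f_2')\ge\frac25\Big(\frac\alpha{20}\Big)^3\Big(\frac\alpha{10m}\Big)^2c_1\Big(\frac\alpha{3m^2}\Big).
\]
Take $\eta(m)$ to be half of the right side. Then $\Lambda(f,f,f)\ge\eta(m)$, and $m$ is bounded in terms of $\alpha$ alone.
\end{proof}

\section{Concluding remarks}
The corollary follows by taking one subgroup at a time.

\begin{proof}[Proof of Corollary \ref{products}]
Let $A_g$ be the set of $(x,y)$ whose corner with difference $g$ lies in $A$. Let $H$ be a closed subgroup of class at most two, and apply Theorem \ref{main} on each product of cosets $Hx\times Hy$. This shows that $A_g$ has measure at least $c'(\alpha)>0$ for a proportion $c'(\alpha)$ of $g\in H$. Since $(A_g)_{g'}\subseteq A_{gg'}$, we may apply this to the $r$ subgroups in turn, and the product of the chosen elements is Haar distributed. For the last assertion, Hall's theorem on Sylow bases writes each element of a finite solvable group uniquely as an ordered product of elements of its Sylow subgroups.
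\end{proof}

The same argument reduces Austin's question for finite solvable groups with boundedly many prime divisors to the case of $p$-groups. Our method does not reach class three. It would need a version of Theorem \ref{regularity} for cubic forms, and a version of (\ref{grid}) in which $V$ is no longer abelian. We have also made no attempt to estimate $c(\alpha)$.

\begin{thebibliography}{99}\small
\bibitem{as} M. Ajtai and E. Szemer\'edi, Sets of lattice points that form no squares, \emph{Studia Sci. Math. Hungar.} 9 (1974).
\bibitem{alon} N. Alon, Graph-codes, \emph{European J. Combin.} 116 (2024).
\bibitem{abd} S. Arunachalam, S. Bravyi, and A. Dutt, A note on polynomial-time tolerant testing stabilizer states, arXiv:2410.22220.
\bibitem{aus} T. Austin, Ajtai--Szemer\'edi theorems over quasirandom groups, arXiv:1503.08746.
\bibitem{bs} A. Balog and E. Szemer\'edi, A statistical theorem of set addition, \emph{Combinatorica} 14 (1994).
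\bibitem{bdh} Z. Bao, P. van Dordrecht, and J. Helsen, Tolerant testing of stabilizer states with a polynomial gap via a generalized uncertainty relation, arXiv:2410.21811.
\bibitem{bmz} V. Bergelson, R. McCutcheon, and Q. Zhang, A Roth theorem for amenable groups, \emph{Amer. J. Math.} 119 (1997).
\bibitem{ber} A. Berger, Popular differences for corners in abelian groups, \emph{Math. Proc. Cambridge Philos. Soc.} 171 (2021).
\bibitem{ds} A. De and R. Servedio, Efficient deterministic approximate counting for low-degree polynomial threshold functions, \emph{STOC} 2014.
\bibitem{rdt} N. de Rancourt, P. Dodos, and K. Tyros, Uniformity of extremal graph-codes, arXiv:2602.03298.
\bibitem{ekl} D. Ellis, G. Kindler, and N. Lifshitz, An analogue of Bonami's lemma for functions on spaces of linear maps, and 2-2 games, \emph{STOC} 2023.
\bibitem{fsssz} J. Fox, A. Sah, M. Sawhney, D. Stoner, and Y. Zhao, Triforce and corners, arXiv:1903.04863.
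\bibitem{fk} H. Furstenberg and Y. Katznelson, A density version of the Hales--Jewett theorem, \emph{J. Anal. Math.} 57 (1991).
\bibitem{blog} W. T. Gowers, The first unknown case of polynomial DHJ, blog post, 2009.
\bibitem{hb} W. T. Gowers, Decompositions, approximate structure, transference, and the Hahn--Banach theorem, \emph{Bull. Lond. Math. Soc.} 42 (2010).
\bibitem{green} B. Green, 100 open problems, manuscript.
\bibitem{gnw} D. Gross, S. Nezami, and M. Walter, Schur--Weyl duality for the Clifford group with applications, \emph{Comm. Math. Phys.} 385 (2021).
\bibitem{hig} G. Higman, Enumerating $p$-groups I, \emph{Proc. London Math. Soc.} 10 (1960).
\bibitem{kms} S. Khot, D. Minzer, and M. Safra, Pseudorandom sets in Grassmann graph have near-perfect expansion, \emph{Ann. of Math.} 198 (2023).
\bibitem{man} M. Mandache, A variant of the corners theorem, \emph{Math. Proc. Cambridge Philos. Soc.} 171 (2021).
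\bibitem{np} D. Nualart and G. Peccati, Central limit theorems for sequences of multiple stochastic integrals, \emph{Ann. Probab.} 33 (2005).
\bibitem{poly} D. H. J. Polymath, A new proof of the density Hales--Jewett theorem, \emph{Ann. of Math.} 175 (2012).
\bibitem{ruz} I. Z. Ruzsa, An analog of Freiman's theorem in groups, \emph{Ast\'erisque} 258 (1999).
\bibitem{sims} C. C. Sims, Enumerating $p$-groups, \emph{Proc. London Math. Soc.} 15 (1965).
\bibitem{sol} J. Solymosi, Roth-type theorems in finite groups, \emph{European J. Combin.} 34 (2013).
\bibitem{tao} T. Tao, A variant of the hypergraph removal lemma, \emph{J. Combin. Theory Ser. A} 113 (2006).
\end{thebibliography}
\end{document}
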